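\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{dfn}[lem]{Definition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathfrak R}
\newcommand{\W}{\mathcal W}
\newcommand{\br}{\mathbf r}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\bv}{\mathbf v}
\newcommand{\dist}{\operatorname{dist}}

\title[A packing proof of the Kleinbock--Wang theorem]
{A packing proof of the full measure law\\ for limsup sets of rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Kleinbock and Wang on
the measure of limsup sets under {\em ubiquity for rectangles}. It rests on one
greedy packing and a union bound, and uses neither quasi-independence nor any
form of the Borel--Cantelli lemma.
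\end{abstract}

\maketitle

\section{Introduction}

The divergence part of Khintchine's theorem \cite{Khint} needs little
arithmetic: what matters is that the rationals of bounded denominator are well
spread in every interval. This property was axiomatized in the {\em regular
systems} of Baker \& Schmidt \cite{BakS} and in the {\em ubiquitous systems} of
Dodson, Rynne \& Vickers \cite{DoRV}. Full measure laws were derived from such
axioms by Beresnevich \cite{Ber99} on the line, and by Beresnevich, Dickinson \&
Velani \cite{BDV06} in metric spaces.

Weighted approximation leads to rectangles in place of balls. Ubiquity for
rectangles was used by Wang \& Wu \cite{WangW} to study Hausdorff measures, and
the corresponding full measure law is due to Kleinbock \& Wang \cite{KW}. It has
since been applied to $p$-adic, complex and other systems of linear forms
\cite{GHSW}, to twisted inhomogeneous approximation \cite{HW}, and to weighted
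approximation on manifolds \cite{BDY}.

The proof in \cite{KW}, which is the only one known to us, is a second moment
argument. Inside a given ball, and at each level $n$, two successive applications
of a covering lemma produce a set $E_n$ made of small rectangles within large
ones. Both kinds of rectangles are counted in order to estimate $\mu(E_n)$, and
counted again in order to estimate $\mu(E_m\cap E_n)$. The Chung--Erd\H{o}s
inequality then gives positive measure in the ball, and a density lemma gives
full measure.

Here we work with the exceptional set instead. It is covered by countably many
closed sets $K$, each of which avoids all the targets from some level on. We pack
disjoint rectangles into the targets, once for all levels. The part of $K$ lying
near the resonant sets of level $n$ is covered by enlargements of the rectangles
chosen up to that level. Since the chosen rectangles have total measure at most
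$1$, summing the resulting bounds over $n$ shows that $K$ is null. Thus the sets
$E_n$, their correlations and the Chung--Erd\H{o}s inequality all disappear, and
no outside result is quoted.

The closest earlier argument that we know is the one of Boshernitzan \& Chaika
\cite[\S\S2--3]{BoC}, which they trace to Kurzweil \cite{Kur}. It also avoids
second moments, by showing that well separated points keep contributing new
measure as long as the union of the earlier targets is small. It treats balls
around a sequence of points, with one particular ubiquitous function. Bounding
the total measure of the holes of a set is also a familiar way to show that
porous sets are null; see \cite[\S4]{CS}. What lets us treat rectangles, resonant
sets of positive dimension and both regularity hypotheses in a single argument is
the weighted covering inequality \eqref{pointwise}, together with the choice of
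levels in \eqref{defS}.

\section{The Framework and the Main Result}\label{fr}

The setting and the terminology are those of \cite[\S2]{KW}.

\subsection{The Framework}
For $1\le i\le d$, let $(X_i,\dist_i)$ be a bounded locally compact metric space
carrying a Borel probability measure $\mu_i$. Give $X=\prod_{i=1}^dX_i$ the
maximum metric and the measure $\mu=\prod_{i=1}^d\mu_i$. Balls are open. For
$x\in X$, $Z\subset X$ and a vector $\br=(r_1,\dots,r_d)$ of positive numbers, put
$$
B(x,\br)=\prod_{i=1}^dB(x_i,r_i),\qquad
\Delta(Z,\br)=\bigcup_{z\in Z}B(z,\br).
$$
With a scalar radius, $\Delta$ denotes the usual neighborhood. The data are:
\begin{itemize}
\item a countably infinite set $J$ and a function $\beta:J\to\mathbb R_+$ for
which every set $\{\alpha:\beta(\alpha)<M\}$ is finite;
\item resonant sets $\R_\alpha=\prod_{i=1}^d\R_{\alpha,i}$ for $\alpha\in J$,
where $\R_{\alpha,i}\subset X_i$;
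\item sequences $u_n\ge\ell_n\to\infty$, which determine
$J_n=\{\alpha\in J:\ell_n\le\beta(\alpha)\le u_n\}$;
\item tuples $\rho=(\rho_1,\dots,\rho_d)$ and $\Psi=(\psi_1,\dots,\psi_d)$ of
positive functions on $\mathbb R_+$, with $\rho_i(u)\to0$ as $u\to\infty$.
\end{itemize}
The associated limsup set is
$$
\W(\Psi)=\big\{x\in X: x\in\Delta\big(\R_\alpha,\Psi(\beta(\alpha))\big)
\text{ for infinitely many }\alpha\in J\big\}.
$$
In the next two definitions $r_0>0$ is a fixed constant.

\begin{dfn}[Ahlfors regularity]
Let $\delta_i>0$. The measure $\mu_i$ is $\delta_i$-Ahlfors regular if
$\mu_i\big(B(x,r)\big)\asymp r^{\delta_i}$, uniformly in $x\in X_i$ and $0<r<r_0$.
\end{dfn}

\begin{dfn}[Scaling property]
Let $0\le\kappa_i<1$. The family $\{\R_{\alpha,i}\}_{\alpha\in J}$ has the
$\kappa_i$-scaling property if
$$
\mu_i\big(B(x,s)\cap\Delta(\R_{\alpha,i},r)\big)
\asymp s^{\delta_i\kappa_i}\,r^{\delta_i(1-\kappa_i)},
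$$
uniformly in $\alpha\in J$, $x\in\R_{\alpha,i}$ and $0<r<s<r_0$.
\end{dfn}

\begin{dfn}[$\lambda$-regularity]
Let $0<\lambda<1$. A tuple $\varphi$ of functions is $\lambda$-regular if
$\varphi(u_{n+1})\le\lambda\varphi(u_n)$, in every coordinate, for all large $n$.
\end{dfn}

\subsection{Ubiquity and the full measure law}
Write
$$
Z_n=\bigcup_{\alpha\in J_n}\R_\alpha,\qquad U_n=\Delta\big(Z_n,\rho(u_n)\big).
$$

\begin{dfn}[Ubiquity for rectangles]
The system $(\{\R_\alpha\}_{\alpha\in J},\beta)$ is ubiquitous for rectangles if,
for some $c>0$, every ball $B\subset X$ satisfies $\mu(B\cap U_n)\ge c\,\mu(B)$
for all $n\ge n_0(B)$.
\end{dfn}

\begin{thm}[Kleinbock \& Wang {\cite[Theorem 2.5]{KW}}]\label{main}
Let $(\{\R_\alpha\}_{\alpha\in J},\beta)$ be ubiquitous for rectangles. For each
$i$, let $\mu_i$ be $\delta_i$-Ahlfors regular, let
$\{\R_{\alpha,i}\}_{\alpha\in J}$ have the $\kappa_i$-scaling property, and let
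$\psi_i$ be non-increasing with $\psi_i(u_n)\le\rho_i(u_n)$ for all large $n$.
Suppose that at least one of $\Psi$ and $\rho$ is $\lambda$-regular. Then
$$
\sum_{n\ge1}\prod_{i=1}^d
\left(\frac{\psi_i(u_n)}{\rho_i(u_n)}\right)^{\delta_i(1-\kappa_i)}=\infty
\quad\Longrightarrow\quad \mu\big(\W(\Psi)\big)=\mu(X).
$$
\end{thm}

\medskip
\noindent{\bf The Organization of the Paper.}
The whole proof is in \S\ref{pf}. Two remarks at the end record what it gives
when ubiquity or monotonicity is dropped.

\medskip
The following conventions are used throughout.
\begin{itemize}
\item $a\ll b$ means $a\le Cb$, where $C$ depends only on $d$ and on the
constants and exponents in the four definitions above; $a\asymp b$ means
$a\ll b\ll a$.
\item Inequalities, quotients and the maximum $\br\vee\bs$ of vectors are taken
coordinatewise, and $\br^{\eta}=\prod_{i=1}^dr_i^{\eta_i}$ for
$\eta\in\mathbb R^d$.
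\item $\delta,\sigma,\gamma$ are the vectors with entries $\delta_i$,
$\sigma_i=\delta_i\kappa_i$ and $\gamma_i=\delta_i(1-\kappa_i)>0$. Thus
$\delta=\sigma+\gamma$, and $\mu\big(B(x,\br)\big)\asymp\br^\delta$ if
$\max_ir_i<r_0$.
\item $\chi_E$ is the indicator function of a set $E$.
\end{itemize}

\section{Proof of the Main Result}\label{pf}

We keep the hypotheses of Theorem \ref{main}. The scaling property enters only
through the first lemma, which bounds the share of a thickened resonant set that
one rectangle can cover.

\begin{lem}\label{share}
Let $P=B(w,\bs)\cap\Delta(\R_\alpha,\br)$, where $w\in\R_\alpha$ and
$r_i<s_i<r_0/3$ for all $i$. Then $\mu(P)>0$, and for all $z\in X$ and
$\bt\ge\br$,
$$
\frac{\mu\big(P\cap B(z,3\bt)\big)}{\mu(P)}
\ll\left(\frac{\bt}{\bt\vee\bs}\right)^{\sigma}.
$$
\end{lem}

\begin{proof}
Both sides are products over the coordinates, so we may take $d=1$. By scaling,
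$\mu(P)\asymp s^\sigma r^\gamma$. Put $h=\min(s,3t)>r$. If $P\cap B(z,3t)$ is
non-empty, it has diameter at most $2h$ and contains a point at distance less
than $r$ from some $w'\in\R_\alpha$. Hence it lies in
$B(w',3h)\cap\Delta(\R_\alpha,r)$, which has measure
$\ll\min(s,t)^\sigma r^\gamma$. Finally, $\min(s,t)/s=t/\max(s,t)$.
\end{proof}

Ubiquity enters only through the second lemma. It is an elementary form, for
closed sets, of the usual density argument (compare \cite[\S8]{BDV06}).

\begin{lem}\label{closed}
If $K\subset X$ is closed, then $\liminf_{n\to\infty}\mu(K\cap U_n)\gg\mu(K)$.
\end{lem}

\begin{proof}
For $0<r<r_0/2$, let $G$ be the union of a maximal disjoint family of balls of
radius $r$ centered in $K$. The doubled balls cover $K$. By Ahlfors regularity,
the family is finite and $\mu(G)\ge c_1\mu(K)$, with $c_1>0$ independent of $r$
and $K$. Applying ubiquity to each ball, we get for all large $n$
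$$
\mu(K\cap U_n)\ge\mu(G\cap U_n)-\mu(G\smallsetminus K)
\ge cc_1\mu(K)-\mu\big(\Delta(K,r)\smallsetminus K\big).
$$
Since $K$ is closed, the last term tends to $0$ with $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put
$$
\br_n=\tfrac15\Psi(u_n),\qquad \bs_n=\rho(u_n),\qquad
a_n=(\br_n/\bs_n)^\gamma,\qquad \theta=\lambda^{\frac12\min_i\gamma_i}<1,
$$
so that $\sum_na_n=\infty$. Let $N$ be any integer so large that, for $n\ge N$,
the $\lambda$-regularity inequality holds and $5r_{n,i}\le s_{n,i}<r_0/5$ for all
$i$. Consider the closed set
$$
K=K_N=X\smallsetminus\bigcup_{n\ge N}\Delta(Z_n,5\br_n).
$$
As $\Psi$ is non-increasing and $\ell_n\to\infty$, a point lying in
$\Delta(Z_n,5\br_n)$ for infinitely many $n$ belongs to $\W(\Psi)$. So
$X\smallsetminus\W(\Psi)\subset\bigcup_NK_N$, and it suffices to show that
$\mu(K)=0$.

\smallskip
{\em Step 1: the levels.}
We discard the levels after which $a_n$ rises steeply, as in the rising sun lemma
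of F.~Riesz. Let
\begin{equation}\label{defS}
S=\{m\ge N:\ \theta^ma_m\ge\theta^na_n\text{ for all }n\ge m\}.
\end{equation}
For $j\ge N$, the sequence $(\theta^na_n)_{n\ge j}$ tends to $0$ because
$a_n\le1$. So it attains its maximum at some $m\ge j$, and then $m\in S$ and
$a_j\le\theta^{m-j}a_m$. Summing over $j$ gives
$\sum_{j\ge N}a_j\le(1-\theta)^{-1}\sum_{m\in S}a_m$, whence
\begin{equation}\label{div}
\sum_{n\in S}a_n=\infty.
\end{equation}
From now on, $m$ and $n$ range over $S$. We have
\begin{equation}\label{mono}
\br_n\le\br_m\quad\text{for } m<n.
\end{equation}
This is clear if $u_n\ge u_m$ or if $\Psi$ is $\lambda$-regular. If $\rho$ is
$\lambda$-regular, then
$(\br_n/\br_m)^\gamma=(a_n/a_m)(\bs_n/\bs_m)^\gamma
\le\theta^{m-n}\theta^{2(n-m)}<1$, which rules out $u_n<u_m$.

\smallskip
{\em Step 2: the packing.}
We use Vitali's greedy selection. Going through $n\in S$ in increasing order,
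choose a maximal, possibly empty, set $A_n\subset Z_n$ such that the rectangles
$B(z,\br_n)$, $z\in A_n$, are disjoint from each other and from all rectangles
chosen earlier. Each $A_n$ is finite by Ahlfors regularity. By disjointness,
\begin{equation}\label{budget}
\sum_mg_m\le1,\qquad\text{where}\quad g_m=\sum_{z\in A_m}\mu\big(B(z,\br_m)\big).
\end{equation}
By maximality, each $B(w,\br_n)$ with $w\in Z_n$ meets a chosen rectangle of some
level $m\le n$. In view of \eqref{mono}, this gives
\begin{equation}\label{cover}
\Delta(Z_n,\br_n)\subset\bigcup_{m\le n}\ \bigcup_{z\in A_m}B(z,3\br_m).
\end{equation}

\smallskip
{\em Step 3: the union bound.}
Fix $n\in S$, and write
$$
\bv_m=\br_m\vee\bs_n,\qquad M=\{m\in S:\ m\le n,\ \bv_m\ne\br_m\}.
$$
Let $x\in K\cap U_n$, say $x\in B(w,\bs_n)$ with $w\in\R_\alpha$ and
$\alpha\in J_n$. The set $P=B(w,\bs_n)\cap\Delta(\R_\alpha,\br_n)$ is covered by
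the rectangles in \eqref{cover}. If such a rectangle $B(z,3\br_m)$ meets $P$, then
$$
x\in B(z,3\br_m+2\bs_n)\subset B(z,5\bv_m).
$$
On the other hand $x\notin B(z,5\br_m)$, since $x\in K$; hence $m\in M$. By Lemma
\ref{share} and \eqref{mono}, this rectangle covers a share
$\ll(\br_m/\bv_m)^\sigma$ of $P$. The shares add up to at least $1$, and therefore
\begin{equation}\label{pointwise}
\chi_{K\cap U_n}\ll\sum_{m\in M}\ \sum_{z\in A_m}
\left(\frac{\br_m}{\bv_m}\right)^{\sigma}\chi_{B(z,5\bv_m)}.
\end{equation}
Now $\mu\big(B(z,5\bv_m)\big)\asymp(\bv_m/\br_m)^\delta\mu\big(B(z,\br_m)\big)$
and $\delta-\sigma=\gamma$, so integration yields
\begin{equation}\label{union}
\mu(K\cap U_n)\ll\sum_{m\in M}\left(\frac{\bv_m}{\br_m}\right)^{\gamma}g_m.
\end{equation}

\smallskip
{\em Step 4: summation.}
For $m\in M$ the set $I=\{i:s_{n,i}>r_{m,i}\}$ is non-empty. As in
\cite[\S3]{KW}, regularity gains a geometric factor in these coordinates. Take
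$k=n$ if $\Psi$ is $\lambda$-regular, and $k=m$ otherwise. In both cases
$\bs_n/\br_m\le\lambda^{n-m}\bs_k/\br_k$. Using $\br_k\le\bs_k$ and then
\eqref{defS}, we get
$$
\left(\frac{\bv_m}{\br_m}\right)^{\gamma}
=\prod_{i\in I}\left(\frac{s_{n,i}}{r_{m,i}}\right)^{\gamma_i}
\le\theta^{2(n-m)}\prod_{i\in I}\left(\frac{s_{k,i}}{r_{k,i}}\right)^{\gamma_i}
\le\frac{\theta^{2(n-m)}}{a_k}\le\frac{\theta^{n-m}}{a_n}.
$$
Insert this in \eqref{union}, multiply by $a_n$ and sum over $n\in S$. By
\eqref{budget},
\begin{equation}\label{final}
\sum_{n\in S}a_n\,\mu(K\cap U_n)\ll\sum_mg_m\sum_{n\ge m}\theta^{n-m}
\le\frac1{1-\theta}.
\end{equation}
Together with \eqref{div}, this forces $\liminf_{n\to\infty}\mu(K\cap U_n)=0$.
Hence $\mu(K)=0$ by Lemma \ref{closed}.
\end{proof}

\begin{rem}\rm
Ubiquity was not used to obtain \eqref{final}. Moreover, if $\Psi$ is
$\lambda$-regular, then Step 1 is unnecessary and one may take $S=\{n:n\ge N\}$.
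In that case \eqref{final} shows, with no ubiquity assumption, that almost every
$x$ satisfying $\sum_{n\ge1}a_n\chi_{U_n}(x)=\infty$ lies in $\W(\Psi)$.
\end{rem}

\begin{rem}\rm
If all $\kappa_i$ vanish, then \eqref{pointwise} needs neither Lemma \ref{share}
nor \eqref{mono}. Indeed, in Step 3 the rectangle $B(w,\br_n)$ meets a chosen
$B(z,\br_m)$ with $m\le n$, so that $x\in B(z,5\bv_m)$ and $m\in M$. Thus
$\limsup_{n\to\infty}\Delta\big(Z_n,\Psi(u_n)\big)$ has full measure even when
$\Psi$ is not monotonic. This is the variant used for shrinking targets in
\cite[\S4]{KW}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BakS} A. Baker and W. Schmidt, {\em Diophantine approximation and
Hausdorff dimension}, Proc. London Math. Soc. (3) \textbf{21} (1970), 1--11.

\bibitem{Ber99} V. Beresnevich, {\em On approximation of real numbers by real
algebraic numbers}, Acta Arith. \textbf{90} (1999), no. 2, 97--112.

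\bibitem{BDY} V. Beresnevich, S. Datta and L. Yang, {\em Weighted Diophantine
approximation on manifolds}, arXiv:2602.11045.

\bibitem{BDV06} V. Beresnevich, D. Dickinson and S. Velani, {\em Measure
theoretic laws for lim sup sets}, Mem. Amer. Math. Soc. \textbf{179} (2006),
no. 846.

\bibitem{BoC} M. Boshernitzan and J. Chaika, {\em Borel--Cantelli sequences},
J. Anal. Math. \textbf{117} (2012), 321--345.

\bibitem{CS} M. Cs\"ornyei and V. Suomala, {\em On Cantor sets and doubling
measures}, arXiv:1204.5891.

\bibitem{DoRV} M. Dodson, B. Rynne and J. Vickers, {\em Diophantine approximation
and a lower bound for Hausdorff dimension}, Mathematika \textbf{37} (1990),
no. 1, 59--73.

\bibitem{GHSW} G. Gonz\'alez Robert, M. Hussain, N. Shulga and B. Ward,
{\em Weighted approximation for limsup sets}, arXiv:2308.16603.

\bibitem{HW} M. Hussain and B. Ward, {\em Weighted twisted inhomogeneous
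Diophantine approximation}, arXiv:2307.13210.

\bibitem{Khint} A. Khintchine, {\em Einige S\"atze \"uber Kettenbr\"uche, mit
Anwendungen auf die Theorie der Diophantischen Approximationen}, Math. Ann.
\textbf{92} (1924), 115--125.

\bibitem{KW} D. Kleinbock and B. Wang, {\em Measure theoretic laws for limsup
sets defined by rectangles}, Adv. Math. \textbf{428} (2023), 109154;
arXiv:2303.17134.

\bibitem{Kur} J. Kurzweil, {\em On the metric theory of inhomogeneous diophantine
approximations}, Studia Math. \textbf{15} (1955), 84--112.

\bibitem{WangW} B. Wang and J. Wu, {\em Mass transference principle from
rectangles to rectangles in Diophantine approximation}, Math. Ann. \textbf{381}
(2021), no. 1--2, 243--317.

\end{thebibliography}
\end{document}
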